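\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An Elementary Proof of Rectifiability]
{An Elementary Proof that the Singular Strata of Harmonic Maps to DM-Complexes are Rectifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E20; Secondary 53C43, 28A75}

\begin{abstract}
We give a short proof of a theorem of Stoner and Sun: for a harmonic map $u$ from an $n$-dimensional Riemannian domain into an NPC DM-complex, each singular stratum $\calS^k(u)$, $0\le k\le n-2$, is countably $k$-rectifiable. Two explicit competitors show that the failure of the singular component to be homogeneous about a point is square summable over dyadic scales. A commutator identity turns this into control of a family of $k$-planes, from which we build bi-Lipschitz charts directly. The proof needs no smoothed frequency, quantitative strata or mean flatness, and it does not use the theorems of Azzam--Tolsa or Naber--Valtorta.
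\end{abstract}

\maketitle

\section{Introduction}

Gromov and Schoen \cite{gs} showed that a harmonic map into a locally finite Euclidean building is regular outside a set of codimension two, and deduced their $p$-adic superrigidity theorem. Daskalopoulos and Mese \cite{dm} obtained the same bound for DM-complexes. This class contains the locally finite hyperbolic buildings, and the bound underlies the rigidity theorems of \cite{dmv}. The finer structure of the singular set was first described for $F$-connected targets: Dees \cite{dees} proved that it is rectifiable, and Breiner and Dees \cite{bd} proved the same for each stratum. Stoner and Sun \cite{ss} then treated all DM-complexes.

Near a singular point, a harmonic map into a DM-complex can be written as
\[
u=(V,v):U\to\RR^j\times Y,
\]
where $Y$ is a cone and $j$ is as large as possible. The stratum $\calS^k(u)$ collects the singular points at which no tangent map of $v$ is invariant in $k+1$ independent directions; see Section \ref{sec:strata}. We give a new proof of the main result of \cite{ss}.

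\begin{theorem}[Stoner--Sun]\label{thm:main}
Let $u:\Omega\to X$ be a harmonic map from an $n$-dimensional Riemannian domain into an $N$-dimensional NPC DM-complex. For every $k\in\{0,\dots,n-2\}$, the set $\calS^k(u)$ is countably $k$-rectifiable.
\end{theorem}

As usual, this means that countably many Lipschitz images of subsets of $\RR^k$ cover $\calS^k(u)$ up to an $\calH^k$-null set.

The proofs in \cite{dees,bd,ss} follow Naber and Valtorta \cite{nv1}, in the form developed for frequency functions in \cite{dmsv}. They differentiate a smoothed frequency with respect to its center, estimate the mean flatness of measures on quantitative strata, bound the size of these strata by the discrete Reifenberg theorem, and apply the criterion of Azzam and Tolsa \cite{at}. De Lellis and Fleschler \cite{df} showed that the size bound can be skipped in arguments of this kind. Their shortcut still needs the mean flatness estimate and the criterion of \cite{at}.

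Our proof uses none of these steps. From \cite{dm} we take only the local splitting and the zeroth-order estimate for the metric. Otherwise we use standard Sobolev space theory and basic facts from \cite{ks1,ks2}. There are three ideas.

First, $v$ need not be harmonic, and its variation formulas are delicate. We avoid them by comparing $v$ with a multiple of itself and with the homogeneous extension of its boundary values. This is done at one point at a time, with constants that may depend on the point. The resulting almost monotonicity of the order is due to \cite{dm}. Homogeneous competitors are familiar from Weiss's monotonicity formula \cite{w} and its version for almost minimizers \cite{det}.

Second, we never compare frequencies at different centers. As in \cite{nv1,dmsv}, we combine approximate homogeneity about two points. But we use the identity
\[
[\,y\cdot\nabla-\alpha,\ (y-\xi)\cdot\nabla-\alpha'\,]=\partial_\xi,
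\]
in which the two degrees $\alpha,\alpha'$ cancel.

Third, we read the approximating planes off the map, as eigenspaces of a matrix formed from its derivatives. Planes are chosen in a similar way in \cite{nv2}. Their tilt is then square summable at every point, so a short version of the bi-Lipschitz Reifenberg construction of David and Toro \cite{dt} applies. Where the relevant spectral gap is not available, the set under study lies near a $(k-1)$-plane. The points where this happens infinitely often form a null set, by a simple form of the packing argument in \cite{nv1,cjn}.

The paper \cite{ss} also gives Minkowski estimates for quantitative strata. These are not part of Theorem \ref{thm:main}, and we neither use nor reprove them.

\subsection{Outline of this paper}
\begin{itemize}
\item Sections \ref{sec:prelim} and \ref{sec:strata} contain the definitions, the quoted results, and a comparison inequality for $v$.
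\item Section \ref{sec:order} proves square summability at one point.
\item Section \ref{sec:translate} compares two nearby points.
\item Section \ref{sec:flat} constructs the bi-Lipschitz charts.
\item Section \ref{sec:main} proves the local result and Theorem \ref{thm:main}.
\item The Appendix reproves the known compactness of blow-up maps.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $B_r=B_r(0)$ and $r_i=2^{-i}$.

\subsection{DM-complexes and conical complexes}
An \textbf{NPC space} is a complete CAT(0) space. An $N$-dimensional \textbf{DM-complex} is a locally finite Riemannian cell complex in which any two intersecting cells lie in a common DM. A DM is a complete Riemannian $N$-manifold, embedded isometrically and totally geodesically. The complex is \textbf{$F$-connected} if its DMs are Euclidean spaces.

Let $Y$ be a conical NPC $F$-connected complex with cone point $O$. We realize $Y$ as a finite complex of convex polyhedral cones in some $\RR^L$, with $O=0$ and a constant inner product on each cone. The dilations of $Y$ are then scalar multiplications. We write $|p|=d(p,O)$.

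A Sobolev map $w$ into $Y$ is also a Sobolev map into $\RR^L$. At almost every point, $w$ and its partial derivatives lie in the span of the smallest cone containing the value of $w$. We measure these vectors with the inner product of that cone. Then $|\nabla w|^2$ is the energy density, and $\nabla|w|^2=2\langle w,\nabla w\rangle$. Since there are finitely many cones, these norms are uniformly comparable to the norm of $\RR^L$.

\subsection{Harmonic maps into NPC spaces}
A map is \textbf{harmonic} if it locally minimizes the energy $\calE(w)=\int|\nabla w|^2$. Harmonic maps into NPC spaces are locally Lipschitz \cite[Theorem 2.4.6]{ks1}. In the Appendix we also use the following facts about maps from a Euclidean ball $B_s$ into $Y$.
\begin{enumerate}
\item[(H1)] For each $\phi\in W^{1,2}(B_s,Y)$ there is a unique minimizer $w$ with the same trace, and $\sup_{B_{s/2}}|\nabla w|^2\le C(n)s^{-n}\calE(w)$ \cite[Theorems 2.2 and 2.4.6]{ks1}.
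\item[(H2)] For these maps, $\int|\nabla d(\phi,w)|^2\le2(\calE(\phi)-\calE(w))$. This is the convexity inequality of \cite[Section 2.2]{ks1}, combined with the minimality of $w$.
\item[(H3)] A locally uniform limit of minimizers with bounded energies is harmonic \cite[Theorem 3.11]{ks2}.
\end{enumerate}

\subsection{Blow-up maps, tangent maps and homogeneity}
Let $v$ map a Riemannian domain into $Y$, with $v(z)=O$. In normal coordinates centered at $z$, put
\[
H(r)=r^{1-n}\int_{\partial B_r}|v|^2,\qquad v_r(y)=H(r)^{-1/2}\,v(ry).
\]
A map $h$ into $Y$ is \textbf{homogeneous} if $h(ty)=t^\alpha h(y)$ for some $\alpha$ and all $t>0$. It is \textbf{$k$-homogeneous} if it is also invariant under the translations in a $k$-dimensional subspace. A \textbf{tangent map} of $v$ at $z$ is a nonconstant homogeneous harmonic map that is the locally uniform limit on $B_1$ of a sequence $v_{\sigma_i}$ with $\sigma_i\to0$. We extend it to $\RR^n$ by homogeneity.

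\section{Splitting and singular strata}\label{sec:strata}

\subsection{Local splitting and metric estimates}
Let $u$ be as in Theorem \ref{thm:main}. It \textbf{splits at $x$ with an $\RR^j$ factor} if on a neighborhood $U$ of $x$ it has a local representation
\[
u=(V,v):U\to(\RR^j\times Y,d_G),\qquad u(x)=(0,O),
\]
in the sense of \cite[(16)--(17)]{dm}. Here $Y$ is a conical NPC $F$-connected complex of dimension $N-j$, and $G$ is the metric of $X$ in these coordinates. The map $v$ is the \textbf{singular component}.

Let $G_0$ be the product of the metric induced by $G$ on $\RR^j\times\{O\}$ and the metric of $Y$. At all points $(a,p)$ near $(0,O)$ we have, as quadratic forms on each cell,
\begin{equation}\label{eq:metric}
(1-C|p|^2)\,G_0\le G\le(1+C|p|^2)\,G_0 .
\end{equation}
This is the zeroth-order part of the metric estimates in \cite[Lemma 22 and Assumption 2]{dm}, which are also the standing assumption of \cite[Section 3.1]{ss}.

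We always shrink $U$ so that it is a coordinate ball, $V$ and $v$ are Lipschitz on it, and \eqref{eq:metric} holds whenever $a\in V(U)$ and $|p|\le\sup_U|v|$.

\begin{lemma}\label{lem:compare}
Every point of $U$ has a neighborhood with the following property. If $B$ is a ball in it, and $w\in W^{1,2}(B,Y)$ has the same trace as $v$ and satisfies $|w|\le\sup_U|v|$, then
\begin{equation}\label{eq:compare}
\int_B|\nabla v|^2\le\int_B|\nabla w|^2+C\int_B\bigl(|v|^2+|w|^2+|w|^2|\nabla w|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose a neighborhood on which $u$ minimizes energy. Since $\nabla V$ and $\nabla v$ are bounded, \eqref{eq:metric} gives
\begin{align*}
|\nabla(V,v)|_G^2&\ge|\nabla V|^2+|\nabla v|^2-C|v|^2,\\
|\nabla(V,w)|_G^2&\le|\nabla V|^2+|\nabla w|^2+C|w|^2(1+|\nabla w|^2).
\end{align*}
Integrate over $B$, use the minimality of $(V,v)$, and cancel $\int_B|\nabla V|^2$.
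\end{proof}

\subsection{Singular strata}
We use the definitions of \cite[Section 3.2]{ss}. The singular set $\calS(u)$ consists of the points that have no neighborhood mapped into one DM. Let $F_j(u)$ be the set of singular points at which $j$ is the largest dimension of a Euclidean factor in a splitting of $u$. The same notation applies to $v$. Define
\[
\calS_0^k(v)=\{z\in F_0(v):\ v\text{ has no $(k+1)$-homogeneous tangent map at }z\}.
\]
Let $\calS_j^k(u)$ be the set of $z\in F_j(u)$ that lie in $\calS_0^k(v)$ for every splitting $u=(V,v)$ at $z$ with an $\RR^j$ factor. Finally, let
\[
\calS^k(u)=\bigcup_{j=0}^{N-1}\calS_j^k(u).
\]

If $z\in F_0(v)$, then $v(z)=O$, because $Y$ splits off a line locally at each of its other points. Moreover, $v$ is not constant on any neighborhood of $z$, because $z$ is singular. We need no other property of $F_0(v)$.

\section{Order for the singular part}\label{sec:order}

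Fix a splitting $u=(V,v)$ and a point $z\in F_0(v)$, and use normal coordinates centered at $z$. In this section constants may depend on $z$, and $r\le r_0$ for a small $r_0=r_0(z)$. Note that $|v|\le Cr$ on $B_r$.

\begin{lemma}\label{lem:height}
We have $0<\int_{B_r}|v|^2\le4r^nH(r)$.
\end{lemma}

\begin{proof}
The integral is positive because $v$ is not constant near $z$. Let $\eta=\frac12(1+|y|^2/r^2)$ and $w=\eta v$. Then $|\nabla w|\le C$, and
\[
|\nabla w|^2=\eta^2|\nabla v|^2+\operatorname{div}\bigl(|v|^2\eta\nabla\eta\bigr)-|v|^2\eta\Delta\eta .
\]
On $B_r$ we have $\frac12\le\eta\le1$ and $\Delta\eta=(n+O(r))r^{-2}\ge r^{-2}$. On $\partial B_r$ we have $\eta=1$ and $\partial_\nu\eta=1/r$. Thus \eqref{eq:compare} gives
\[
\Bigl(\frac1{2r^2}-C\Bigr)\int_{B_r}|v|^2\le r^{n-2}H(r),
\]
and the lemma follows for small $r$.
\end{proof}

Write the domain metric as $dr^2+r^2\gamma_r$. The metrics $\gamma_r$ on the unit sphere $\Sph$ tend to the round metric as $r\to0$, and $|\partial_r\gamma_r|\le C$. For functions on $\partial B_r$, let $\int_\Sph$ and $\nabla'$ denote the integral and the gradient with respect to $\gamma_r$. Thus $H(r)=\int_\Sph|v|^2$. Put $\dot v=r\partial_rv$ and
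\[
D(r)=r^{2-n}\int_{B_r}|\nabla v|^2,\qquad
\alpha(r)=\frac{D(r)}{H(r)},\qquad
\rho(r)^2=\frac1{H(r)}\int_\Sph|\dot v-\alpha(r)v|^2 .
\]
The functions $H$, $D$ and $\alpha$ are positive and locally Lipschitz on $(0,r_0]$.

\begin{lemma}\label{lem:order}
The order function $\alpha$ is bounded and has bounded variation on $(0,r_0]$, and $\int_0^{r_0}\rho^2\,dr/r<\infty$. Moreover,
\begin{equation}\label{eq:doubling}
C^{-1}s^{C}H(r)\le H(sr)\le Cs^{-1}H(r)\qquad(0<s\le1).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $r$, differentiation gives
\begin{equation}\label{eq:derivs}
rD'=(2-n)D+\int_\Sph\bigl(|\dot v|^2+|\nabla'v|^2\bigr),\qquad
rH'=2\int_\Sph\langle v,\dot v\rangle+O(r)H .
\end{equation}
Put $m=n-2+2\alpha>0$ and $K=\int_\Sph(|\nabla'v|^2+\alpha^2|v|^2)$. Completing the square in $rD'-\alpha rH'$ yields
\begin{equation}\label{eq:identity}
r\alpha'H=\rho^2H+K-mD+O(r)D .
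\end{equation}

To bound $K-mD$ from below, fix $r$ and use the competitor
\[
w(ty)=t^{\alpha(r)}v(y),\qquad y\in\partial B_r,\quad 0\le t\le1 .
\]
The metrics $\gamma_{tr}$ and $\gamma_r$ differ by at most $Cr(1-t)$, so
\[
r^{2-n}\int_{B_r}|\nabla w|^2\le K\int_0^1t^{m-1}\bigl(1+Cr(1-t)\bigr)\,dt
=\frac Km\Bigl(1+\frac{Cr}{m+1}\Bigr).
\]
By Lemma \ref{lem:height} and the definition of $w$,
\[
r^{2-n}\int_{B_r}(|v|^2+|w|^2)\le Cr^2H.
\]
On $\partial B_r$ we have $|v|,|\dot v|,|\nabla'v|\le Cr$ and $\alpha^2|v|^2\le2|\dot v|^2+2|\dot v-\alpha v|^2$. Hence
\[
r^{2-n}\int_{B_r}|w|^2|\nabla w|^2\le\frac Cm\int_\Sph|v|^2\bigl(|\nabla'v|^2+\alpha^2|v|^2\bigr)\le\frac{Cr^2}m(1+\rho^2)H .
\]
None of these constants depends on the size of $\alpha$. Inserting the three bounds in \eqref{eq:compare}, we obtain
\[
mD\le\Bigl(1+\frac{Cr}{m+1}\Bigr)K+Cr^2(m+1+\rho^2)H .
\]
Divide by the coefficient of $K$ and use $(1+x)^{-1}\ge1-x$. This gives
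\[
K-mD\ge-CrD-Cr^2(m+1+\rho^2)H.
\]
For small $r_0$, \eqref{eq:identity} now implies
\[
r\alpha'\ge\tfrac12\rho^2-Cr(\alpha+1).
\]
So the positive function $e^{Cr}(\alpha+1)$ has derivative at least $\rho^2/(2r)$. This proves the assertions about $\alpha$ and $\rho$.

Finally, \eqref{eq:derivs} and the Cauchy--Schwarz inequality give
\[
|rH'/H-2\alpha|\le2\rho+Cr\le1+\rho^2+Cr.
\]
Integrating against $dr/r$ and using $0<\alpha\le C$ proves \eqref{eq:doubling}.
\end{proof}

By these two lemmas, the blow-up maps satisfy
\begin{equation}\label{eq:bounds}
\|v_r\|_{W^{1,2}(B_1)}\le C,\qquad \|v_r\|_{L^2(B_t)}\ge c(t)>0\quad(0<t\le1).
\end{equation}
Let $\eps(r)=\|y\cdot\nabla v_r-\alpha(r)v_r\|_{L^2(B_1)}$. In polar coordinates, using \eqref{eq:doubling} and the boundedness of $\alpha$,
\begin{align*}
\eps(r)^2&\le C\int_0^1s^{n-1}\frac{H(sr)}{H(r)}\bigl(\rho(sr)^2+|\alpha(sr)-\alpha(r)|^2\bigr)\,ds\\
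&\le C\int_0^1\Bigl(\rho(sr)^2+\int_{sr}^r|\alpha'|\Bigr)\,ds .
\end{align*}
Fubini's theorem and Lemma \ref{lem:order} then give
\begin{equation}\label{eq:dini}
\int_0^{r_0}\eps(r)^2\,\frac{dr}r\le C\int_0^1\Bigl(1+\log\frac1s\Bigr)\,ds<\infty .
\end{equation}

The next lemma is known; see \cite[Remark 55]{dm}. We prove it from \eqref{eq:compare} in the Appendix, so that nothing here rests on the variation formulas of \cite{dm}.

\begin{lemma}\label{lem:compact}
If $\sigma_i\to0$, then a subsequence of $v_{\sigma_i}$ converges locally uniformly on $B_1$ to a harmonic map.
\end{lemma}

To compare different points, we pass to one fixed coordinate system on $U$. From here to the end of Section \ref{sec:main}, norms are the Euclidean ones of $\RR^n$ and $\RR^L$. In the fixed coordinates, define for large $i$
\[
v_{z,i}(y)=\frac{v(z+r_iy)}{\|v(z+r_i\,\cdot\,)\|_{L^2(B_1)}},\qquad y\in B_3 .
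\]

\begin{proposition}\label{prop:point}
Let $z\in\calS_0^k(v)$. After finitely many indices $i$ are discarded, the following hold.
\begin{enumerate}
\item[(a)] The maps $v_{z,i}$ are bounded in $W^{1,2}(B_3)$.
\item[(b)] There is a bounded sequence $\alpha_i(z)$ such that the numbers
\[
\eps_i(z)=\|y\cdot\nabla v_{z,i}-\alpha_i(z)v_{z,i}\|_{L^2(B_3)}
\]
satisfy $\sum_i\eps_i(z)^2<\infty$.
\item[(c)] If a subsequence of $v_{z,i}$ converges to $f$ in $L^2(B_1)$, then the subspace $\{\xi\in\RR^n:\partial_\xi f=0\}$ has dimension at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large constant $b$. By \eqref{eq:dini} we can choose $\sigma_i\in[br_i,2br_i]$ with $\sum_i\eps(\sigma_i)^2<\infty$. Put $\alpha_i(z)=\alpha(\sigma_i)$.

Let $\kappa$ be the change from the fixed coordinates to normal coordinates at $z$, and let $\psi_i(y)=\sigma_i^{-1}\kappa(z+r_iy)$. In $C^1(B_3)$, the map $\psi_i$ is within $Cr_i$ of the invertible linear map $(r_i/\sigma_i)\,d\kappa_z$. If $b$ is large, then for all large $i$ the set $\psi_i(B_3)$ lies in $B_{1/2}$ and $\psi_i(B_1)$ contains a fixed ball $B_t$. By \eqref{eq:bounds},
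\[
v_{z,i}=c_i\,v_{\sigma_i}\circ\psi_i\qquad\text{with }C^{-1}\le c_i\le C,
\]
and (a) follows. Since $d\psi_i(y)y=\psi_i(y)+O(r_i)$, the chain rule gives $\eps_i(z)\le C(\eps(\sigma_i)+r_i)$. This proves (b).

For (c), pass to a further subsequence along which $v_{\sigma_i}\to h$ as in Lemma \ref{lem:compact}, $\alpha(\sigma_i)\to\alpha_*$, $c_i\to c>0$, and $\psi_i$ tends to an invertible linear map $\psi$. Then $f=c\,h\circ\psi$. As $h(0)=O$ and $\|f\|_{L^2(B_1)}=1$, the map $h$ is nonconstant. As $\eps(\sigma_i)\to0$, we have $y\cdot\nabla h=\alpha_*h$ weakly, so $h$ is homogeneous. Thus $h$ is a tangent map. If $\partial_\xi f=0$, then $\partial_{\psi(\xi)}h=0$ near the origin, and hence everywhere by homogeneity. Since $h$ is not $(k+1)$-homogeneous, (c) follows.
\end{proof}

The rest of the proof uses only Proposition \ref{prop:point}.

\section{Translating homogeneities}\label{sec:translate}

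Let $W^{-1,2}$ be the Hilbert space dual to $W_0^{1,2}(B_1,\RR^L)$, so that $\|\partial_\xi f\|_{W^{-1,2}}\le|\xi|\,\|f\|_{L^2(B_1)}$. For $z\in\calS_0^k(v)$, define
\[
A_i(z):\RR^n\to W^{-1,2},\quad A_i(z)\xi=\partial_\xi v_{z,i},\qquad M_i(z)=A_i(z)^*A_i(z).
\]
The $n\times n$ matrix $M_i(z)$ is symmetric and nonnegative. Write $\lambda_1(z,i)\le\dots\le\lambda_n(z,i)$ for its eigenvalues. Since $\|A_i(z)\|\le1$, we have in operator norm
\begin{equation}\label{eq:Mlip}
|M_i(z)-M_{i'}(z')|\le2\|v_{z,i}-v_{z',i'}\|_{L^2(B_1)} .
\end{equation}
Also,
\begin{equation}\label{eq:rank}
\liminf_{i\to\infty}\lambda_{k+1}(z,i)>0 .
\end{equation}
Otherwise, Proposition \ref{prop:point}(a) and Rellich's theorem would give an $L^2$ limit $f$ for which $\xi\mapsto\partial_\xi f$ has a kernel of dimension at least $k+1$. This contradicts Proposition \ref{prop:point}(c).

\begin{lemma}\label{lem:two}
Let $z,z'\in\calS_0^k(v)$ with $|z-z'|\le r_i$. Suppose that $|\alpha_i(z)|$, $|\alpha_i(z')|$ and $\|v_{z,i}\|_{L^2(B_3)}$ are at most $\Lambda$. Then, with $C=C(n,\Lambda)$,
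\begin{align*}
|M_i(z)-M_{i+1}(z)|&\le C\eps_i(z),\\
|M_i(z)-M_i(z')|+r_i^{-1}\|A_i(z)(z-z')\|&\le C\bigl(\eps_i(z)+\eps_i(z')\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $f=v_{z,i}$, $\xi=(z'-z)/r_i$, $\alpha=\alpha_i(z)$, $\alpha'=\alpha_i(z')$, and
\[
T=y\cdot\nabla-\alpha,\qquad T'=(y-\xi)\cdot\nabla-\alpha' .
\]
We have $f(\cdot+\xi)=c\,v_{z',i}$, where $c=\|f\|_{L^2(B_1(\xi))}\le\Lambda$. Therefore
\[
\|Tf\|_{L^2(B_2)}\le\eps_i(z),\qquad\|T'f\|_{L^2(B_2)}\le\Lambda\eps_i(z').
\]
The operators $T$ and $T'$ map $L^2(B_1)$ to $W^{-1,2}$ with norm at most $C$. In the sense of distributions,
\[
\partial_\xi f=T(T'f)-T'(Tf).
\]
This proves the bound for $A_i(z)$.

Next let $\beta=\alpha-\alpha'$. For almost every $y$ and $t$,
\begin{align*}
\frac d{dt}\bigl[t^{-\alpha}f(ty)\bigr]&=t^{-\alpha-1}(Tf)(ty),\\
\frac d{dt}\bigl[e^{-\beta t}f(y+t\xi)\bigr]&=e^{-\beta t}(Tf-T'f)(y+t\xi).
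\end{align*}
Integrate over $[\frac12,1]$ and $[0,1]$, respectively. In $L^2(B_1)$ we obtain
\[
\|2^\alpha f(\cdot/2)-f\|\le C\eps_i(z),\qquad
\|e^{-\beta}f(\cdot+\xi)-f\|\le C\bigl(\eps_i(z)+\eps_i(z')\bigr).
\]
Since $\|f\|=1$, every $g\ne0$ satisfies $\bigl\|g/\|g\|-f\bigr\|\le2\|g-f\|$. The normalizations of $2^\alpha f(\cdot/2)$ and $e^{-\beta}f(\cdot+\xi)$ are $v_{z,i+1}$ and $v_{z',i}$. Now apply \eqref{eq:Mlip}.
\end{proof}

\section{Flatness}\label{sec:flat}

The following lemma concerns arbitrary subsets of $\RR^n$. The kernel of $P_i(z)$ plays the role of a tangent plane at $z$ and scale $r_i$. We use Reifenberg's averaged projections, as in \cite{dt}, but compose them from small scales to large ones. In this way no approximating manifolds are needed.

\begin{lemma}\label{lem:chart}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $Z\subset\RR^n$ have diameter at most $r_l/16$. For $z\in Z$ and $i\ge l$, let $P_i(z)$ be an orthogonal projection of rank $n-k$, and let $a_i(z)\ge0$. Suppose that $\sum_{i\ge l}a_i(z)^2\le\delta_0^2$ and
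\begin{equation}\label{eq:scale}
|P_i(z)-P_{i+1}(z)|\le a_i(z).
\end{equation}
Suppose also that, whenever $z,z'\in Z$ and $|z-z'|\le r_i$,
\begin{equation}\label{eq:space}
|P_i(z)-P_i(z')|+r_i^{-1}|P_i(z)(z-z')|\le a_i(z)+a_i(z').
\end{equation}
Then there is a map $\Phi:Z\to\RR^k$ such that, for all $z,z'\in Z$,
\begin{equation}\label{eq:bilip}
\tfrac12|z-z'|\le|\Phi(z)-\Phi(z')|\le2|z-z'| .
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $l=0$. Constants in this proof depend only on $n$. Replace $a_i(z)$ by the larger number $\delta_0r_i+\sum_{p\ge i}2^{(i-p)/2}a_p(z)$. By Young's inequality for convolutions, we then have
\[
0<a_{i+1}(z)\le\sqrt2\,a_i(z),\qquad\sum_ia_i(z)^2\le C\delta_0^2 .
\]

\emph{Construction.} For each $i$, take a partition of unity $\{\chi_Q\}$ on $\RR^n$ by nonnegative $Cr_i^{-1}$-Lipschitz functions. Choose it so that the supports $Q$ have diameter at most $r_i/4$, and at most $C$ of them meet any ball of radius $r_i$. Let
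\[
Z_Q=\{z\in Z:\dist(z,Q)\le r_i/4\}.
\]
If $Z_Q\ne\emptyset$, pick $z_Q\in Z_Q$ with $a_i(z_Q)\le2\inf_{Z_Q}a_i$, and put $P_Q=P_i(z_Q)$. Summing over these $Q$, define
\[
\Phi_i(y)=y-\sum_Q\chi_Q(y)P_Q(y-z_Q).
\]
If $z\in Z$ and $Q$ meets $B_{r_i/4}(z)$, then $z\in Z_Q$ and $|z-z_Q|\le r_i$. So \eqref{eq:space} gives
\begin{equation}\label{eq:Q}
|P_Q-P_i(z)|+r_i^{-1}|P_Q(z-z_Q)|\le3a_i(z).
\end{equation}
For $y\in B_{r_i/4}(z)$ it follows that
\[
|\Phi_i(y)-z|=\Bigl|\sum_Q\chi_Q(y)\bigl[(I-P_Q)(y-z)-P_Q(z-z_Q)\bigr]\Bigr|\le|y-z|+3a_i(z)r_i .
\]
Fix an integer $q\ge0$. For $z\in Z$, set $z_{q+1}=z$ and $z_i=\Phi_i(z_{i+1})$ for $i=q,\dots,0$. If $\delta_0$ is small, downward induction gives
\begin{equation}\label{eq:move}
\max\{|z_{i+1}-z|,\,|z_i-z|\}\le3\sum_{p\ge i}a_p(z)r_p\le Ca_i(z)r_i\le r_i/16 .
\end{equation}

\emph{Distortion.} Let $z\ne z'$ in $Z$. Choose $h\ge0$ with $r_h/32<|z-z'|\le r_h/16$, and suppose that $q\ge h$. Write
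\[
e_i=z_i-z_i',\qquad P_i=P_i(z),\qquad a_i=a_i(z),\qquad b_i=\frac{|P_ie_{i+1}|}{|e_{i+1}|}.
\]
By \eqref{eq:move} and \eqref{eq:space},
\begin{equation}\label{eq:start}
|e_{h+1}-(z-z')|\le C\delta_0|z-z'|,\qquad b_h\le C\delta_0 .
\end{equation}

Let $i\le h$ with $e_{i+1}\ne0$. Both $z_{i+1}$ and $z'_{i+1}$ lie in $B_{r_i/4}(z)$. We have $e_i=e_{i+1}-\sum_Q\nu_Q$, where the sum is over the at most $C$ supports meeting this ball, and
\[
\nu_Q=\chi_Q(z'_{i+1})P_Qe_{i+1}+\bigl(\chi_Q(z_{i+1})-\chi_Q(z'_{i+1})\bigr)P_Q(z_{i+1}-z_Q).
\]
By \eqref{eq:Q} and \eqref{eq:move},
\[
|\nu_Q-\chi_Q(z'_{i+1})P_ie_{i+1}|\le Ca_i|e_{i+1}|.
\]
Summing over $Q$ shows that $e_i$ is within $Ca_i|e_{i+1}|$ of $(I-P_i)e_{i+1}$. Hence
\begin{equation}\label{eq:angle}
|P_ie_i|\le Ca_i|e_{i+1}|.
\end{equation}
Moreover, $|\nu_Q|$ and $|P_Qe_{i+1}|$ are at most $C(a_i+b_i)|e_{i+1}|$. Since $\nu_Q$ lies in the range of $P_Q$, we have $e_{i+1}\cdot\nu_Q=P_Qe_{i+1}\cdot\nu_Q$. Expanding $|e_i|^2$ therefore gives a quadratic error:
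\begin{equation}\label{eq:length}
\bigl||e_i|^2-|e_{i+1}|^2\bigr|\le C(a_i+b_i)^2|e_{i+1}|^2 .
\end{equation}

Now argue by downward induction from $i=h$. If $a_i+b_i$ is below a small dimensional constant, \eqref{eq:length} gives $|e_i|\ge\frac12|e_{i+1}|$. For $i\ge1$, \eqref{eq:scale} and \eqref{eq:angle} then give
\[
b_{i-1}\le a_{i-1}+Ca_i\le Ca_{i-1}.
\]
For small $\delta_0$ the induction starts by \eqref{eq:start} and continues to $i=0$. Thus $\sum_{i\le h}(a_i+b_i)^2\le C\delta_0^2$. Multiplying the estimates \eqref{eq:length}, and using \eqref{eq:start} and \eqref{eq:angle}, we find
\[
\bigl||e_0|-|z-z'|\bigr|+|P_0(z)e_0|\le C\delta_0|z-z'| .
\]

\emph{Conclusion.} Fix $z_*\in Z$. By \eqref{eq:space}, $|P_0(z)-P_0(z_*)|\le C\delta_0$ for all $z\in Z$. So, for small $\delta_0$, the map
\[
\Phi^q:Z\to\ker P_0(z_*)\cong\RR^k,\qquad\Phi^q(z)=(I-P_0(z_*))z_0,
\]
satisfies \eqref{eq:bilip} for any given pair of points once $q$ is large. The maps $\Phi^q$ are uniformly bounded by \eqref{eq:move}. By Tychonoff's theorem they have a cluster point $\Phi$ in the topology of pointwise convergence. This map satisfies \eqref{eq:bilip} for all pairs.
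\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Local result}

\begin{theorem}\label{thm:local}
Let $u=(V,v):U\to\RR^j\times Y$ be a splitting as in Section \ref{sec:strata}, and let $0\le k\le n-2$. Then $\calS_0^k(v)$ is the union of an $\calH^k$-null set and countably many bi-Lipschitz images of subsets of $\RR^k$.
\end{theorem}

\begin{proof}
\emph{Step 1: uniform pieces.} For positive integers $\Lambda$ and $i_0$, let $E$ be the set of $z\in\calS_0^k(v)$ such that, for all $i\ge i_0$, the quantities of Proposition \ref{prop:point} are defined and
\begin{gather*}
\|v_{z,i}\|_{L^2(B_3)}\le\Lambda,\qquad|\alpha_i(z)|\le\Lambda,\qquad
\lambda_{k+1}(z,i)\ge2/\Lambda,\\
\sum_{p\ge i_0}\eps_p(z)^2\le\delta^2 .
\end{gather*}
Here $\delta=\delta(n,\Lambda)>0$ is chosen below. By Proposition \ref{prop:point} and \eqref{eq:rank}, these countably many sets cover $\calS_0^k(v)$. It suffices to treat one of them.

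For $z\in E$ and $i\ge i_0$, choose an orthonormal eigenbasis of $M_i(z)$, ordered by eigenvalue. Let $P_i(z)$ be the projection onto the span of the last $n-k$ vectors. Then
\begin{equation}\label{eq:PA}
|P_i(z)\xi|^2\le\Lambda\|A_i(z)\xi\|^2\qquad(\xi\in\RR^n).
\end{equation}
Call $i$ \textbf{thin} for $z$ if $k\ge1$ and $\lambda_k(z,i)>1/\Lambda$.

Suppose that $i$ is not thin for $z$. Let $M,P$ belong to $(z,i)$, and let $M',P'$ belong to any $(z',i')$ with $z'\in E$ and $i'\ge i_0$. Let $\xi$ be one of the first $k$ eigenvectors of $M$, and $\xi'$ one of the last $n-k$ eigenvectors of $M'$. Their eigenvalues satisfy $\lambda'-\lambda\ge1/\Lambda$, and
\[
(\lambda'-\lambda)\,\xi\cdot\xi'=\xi\cdot(M'-M)\xi'.
\]
Thus $|\xi\cdot\xi'|\le\Lambda|M-M'|$. Since $\tr\bigl((P-P')^2\bigr)=2\sum_{\xi,\xi'}(\xi\cdot\xi')^2$, we get $|P-P'|\le n\Lambda|M-M'|$. Combining this with \eqref{eq:PA} and Lemma \ref{lem:two}, we obtain a constant $C_1=C_1(n,\Lambda)$ such that
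\begin{equation}\label{eq:good}
\text{\eqref{eq:scale} and \eqref{eq:space} hold on $E$, with $a_i=C_1\eps_i$, if $i$ is not thin for $z$.}
\end{equation}
We require $C_1\delta\le\delta_0$.

\emph{Step 2: finitely many thin indices.} For $l\ge i_0$, consider the points of $E$ that have no thin index $i\ge l$. Divide them into countably many sets of diameter at most $r_l/16$. By \eqref{eq:good} and Lemma \ref{lem:chart}, each of these sets is a bi-Lipschitz image of a subset of $\RR^k$. If $k=0$, this finishes the proof.

\emph{Step 3: infinitely many thin indices.} Let $k\ge1$, and let $E_\infty$ be the set of points of $E$ with infinitely many thin indices. Call a pair $(Z,l)$ \emph{admissible} if $Z\subset E_\infty$, $l\ge i_0$ and $\diam Z\le r_l/16$. We claim that for each such pair there are countably many admissible pairs $(Z_\nu,l_\nu)$ with
\begin{equation}\label{eq:half}
Z\subset\bigcup_\nu Z_\nu,\qquad\sum_\nu r_{l_\nu}^k\le\tfrac12r_l^k .
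\end{equation}
Iterating \eqref{eq:half} gives $\calH^k(Z)=0$, and hence $\calH^k(E_\infty)=0$. So it remains only to prove the claim.

For $z\in Z$, let $m(z)$ be the first thin index that is at least $l$. Build a set $Z'\subset Z$ in stages $m=l,l+1,\dots$. At stage $m$, add a maximal family of points with $m(z)=m$, subject to the condition
\begin{equation}\label{eq:sep}
|z-z'|>\max\{r_{m(z)},r_{m(z')}\}\qquad\text{for distinct }z,z'\in Z'.
\end{equation}
Each stage adds finitely many points. By maximality, the closed balls $\overline B_{r_{m(z)}}(z)$ with $z\in Z'$ cover $Z$.

On $Z'$, use the stopped projections $P_{\min\{i,m(z)\}}(z)$ and the numbers $a_i=C_1\eps_i$. Condition \eqref{eq:scale} follows from \eqref{eq:good} for $l\le i<m(z)$, and is trivial for $i\ge m(z)$. If $z\ne z'$ and $|z-z'|\le r_i$, then \eqref{eq:sep} forces $i<m(z)$ and $i<m(z')$. So \eqref{eq:space} also follows from \eqref{eq:good}.

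Lemma \ref{lem:chart} now gives a map $\Phi:Z'\to\RR^k$. By \eqref{eq:bilip} and \eqref{eq:sep}, the balls in $\RR^k$ with centers $\Phi(z)$ and radii $r_{m(z)}/4$ are disjoint and lie in a ball of radius $r_l$. Comparing volumes,
\begin{equation}\label{eq:pack}
\sum_{z\in Z'}r_{m(z)}^k\le4^kr_l^k .
\end{equation}

Fix $z\in Z'$ and put $m=m(z)$. Let $\Pi$ be the span of the first $k-1$ eigenvectors of $M_m(z)$. Since $m$ is thin for $z$, Lemma \ref{lem:two} shows that every $z'\in Z\cap\overline B_{r_m}(z)$ satisfies
\[
\dist(z'-z,\Pi)\le\sqrt\Lambda\,\|A_m(z)(z'-z)\|\le C_2\delta r_m,
\]
where $C_2=C_2(n,\Lambda)$. Let $p$ be a positive integer with $C_2\delta\le2^{-p}$. Then $Z\cap\overline B_{r_m}(z)$ lies within $r_{m+p}$ of a $(k-1)$-dimensional disc of radius $r_m$. It is therefore a union of at most $C(n)2^{p(k-1)}$ sets of diameter at most $r_{m+p}/16$. Assign the index $m+p$ to each of these sets. Doing this for all $z\in Z'$ and using \eqref{eq:pack}, we obtain admissible pairs that cover $Z$ and satisfy
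\[
\sum_\nu r_{l_\nu}^k\le C(n)2^{-p}\sum_{z\in Z'}r_{m(z)}^k\le4^kC(n)2^{-p}r_l^k .
\]
Choose first $p=p(n)$ with $4^kC(n)2^{-p}\le\frac12$, and then $\delta=\min\{\delta_0/C_1,\,2^{-p}/C_2\}$. This proves \eqref{eq:half}.
\end{proof}

\subsection{Proof of the main theorem}
The passage to the global statement is the same as in \cite{ss}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j\in\{0,\dots,N-1\}$ and $x\in\calS_j^k(u)$. Take a splitting $u=(V,v):U\to\RR^j\times Y$ at $x$, and let $z\in\calS_j^k(u)\cap U$. Then $v(z)=O$, since otherwise $u$ would split at $z$ with an $\RR^{j+1}$ factor. After a translation of $V$, the pair $(V,v)$ is thus a splitting at $z$. By the definition of $\calS_j^k(u)$, we have $z\in\calS_0^k(v)$.

Hence $\calS_j^k(u)\cap U$ is countably $k$-rectifiable by Theorem \ref{thm:local}. Countably many such neighborhoods $U$ cover $\calS_j^k(u)$. Taking the union over $j$ proves the theorem.
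\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
We use the standard method of harmonic replacement. Let $\phi=v_\sigma$ with $\sigma$ small, and give $B_1$ the Euclidean metric. For a ball $B=B_s(x)\subset B_1$, put
\[
\Psi(s)=\int_{B_s(x)}\bigl(|\phi|^2+|\nabla\phi|^2\bigr).
\]
Let $w:B\to Y$ be the minimizer with the same trace as $\phi$. Projection onto a closed ball about $O$ does not increase energy, so uniqueness in (H1) gives $|w|\le\sup_B|\phi|$. Also $\calE(w)\le\calE(\phi)$, so the Poincar\'e inequality for $|w|-|\phi|$ gives $\int_B|w|^2\le C\Psi(s)$.

The rescaled domain metric is within $C\sigma$ of the Euclidean one. Before rescaling, both maps are bounded by $C\sigma$. Thus \eqref{eq:compare} yields
\begin{equation}\label{eq:gap}
\calE(\phi)-\calE(w)\le C\sigma\Psi(s),
\end{equation}
where the energies are taken over $B$.

By convexity of the distance, the map of midpoints between $\phi$ and $w$ has energy density at most $\frac14(|\nabla\phi|+|\nabla w|)^2$. Its energy is at least $\calE(w)$. Hence
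\[
\int_B\bigl(|\nabla\phi|-|\nabla w|\bigr)^2\le2\bigl(\calE(\phi)-\calE(w)\bigr)\le C\sigma\Psi(s).
\]
Let $0<\tau\le\frac12$. The last inequality and (H1) give
\[
\int_{B_{\tau s}(x)}|\nabla\phi|^2\le C(\tau^n+\sigma)\Psi(s).
\]
The Poincar\'e inequality for $|\phi|$ on $B$ gives
\[
\int_{B_{\tau s}(x)}|\phi|^2\le C(\tau^n+s^2)\Psi(s).
\]
Fix $\tau$ small. Then $\Psi(\tau s)\le\tau^{n-1}\Psi(s)$ whenever $\sigma,s^2\le\tau^n$. Iterating and using \eqref{eq:bounds}, we get $\Psi(s)\le Cs^{n-1}$, uniformly for small $\sigma$ and for $x$ in a compact subset of $B_1$. By Morrey's Dirichlet growth theorem, the maps $v_\sigma$ are locally uniformly $\frac12$-H\"older. Since $v_\sigma(0)=O$, a subsequence of $v_{\sigma_i}$ converges locally uniformly to a map $h$.

Finally, take $B=B_1$, and let $w_i$ be the minimizer with the same trace as $v_{\sigma_i}$. By \eqref{eq:gap}, (H2) and the Poincar\'e inequality,
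\[
\int_{B_1}d^2(v_{\sigma_i},w_i)\le C\sigma_i.
\]
The maps $w_i$ have bounded energies, so they are locally uniformly Lipschitz by (H1). They therefore converge locally uniformly to $h$, and $h$ is harmonic by (H3).
\end{proof}

\begin{thebibliography}{DMSV}

\bibitem[AT]{at} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[BD]{bd} C. Breiner and B. K. Dees, \emph{Rectifiability of the singular strata for harmonic maps to Euclidean buildings}, arXiv:2502.14049.

\bibitem[CJN]{cjn} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. (2) \textbf{193} (2021).

\bibitem[DM]{dm} G. Daskalopoulos and C. Mese, \emph{On the singular set of harmonic maps into DM-complexes}, Mem. Amer. Math. Soc. \textbf{239} (2016), no. 1129.

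\bibitem[DMV]{dmv} G. Daskalopoulos, C. Mese and A. Vdovina, \emph{Superrigidity of hyperbolic buildings}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem[DET]{det} G. David, M. Engelstein and T. Toro, \emph{Free boundary regularity for almost-minimizers}, arXiv:1702.06580.

\bibitem[DT]{dt} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1012.

\bibitem[Dee]{dees} B. K. Dees, \emph{Rectifiability of the singular set of harmonic maps into buildings}, arXiv:2106.06670.

\bibitem[DF]{df} C. De Lellis and I. Fleschler, \emph{An elementary rectifiability lemma and some applications}, arXiv:2307.02866.

\bibitem[DMSV]{dmsv} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018), 737--779.

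\bibitem[GS]{gs} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992).

\bibitem[KS1]{ks1} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem[KS2]{ks2} N. Korevaar and R. Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997).

\bibitem[NV1]{nv1} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) \textbf{185} (2017).

\bibitem[NV2]{nv2} A. Naber and D. Valtorta, \emph{Energy identity for stationary harmonic maps}, arXiv:2401.02242.

\bibitem[SS]{ss} I. Stoner and Y. Sun, \emph{Rectifiability of the singular strata for harmonic maps to DM-complexes}, arXiv:2609.00183.

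\bibitem[W]{w} G. S. Weiss, \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. \textbf{9} (1999).

\end{thebibliography}

\end{document}
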